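\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ep}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\whth}{\widehat{\theta}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A universal strong converse for statistical estimation,\\ with applications to high-dimensional problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimax lower bound usually shows that an estimator given too few samples fails with probability bounded away from zero. Strong converses, in which this probability tends to one, have mostly been proved one problem at a time, and often a constant factor away from the true minimax value. We prove a strong converse at the true value, whether or not that value is known. It applies to IID samples from any class of bounded R\'enyi radius and to any loss, provided that comparing two candidate answers is cheaper, by more than a logarithmic factor, than finding one. The main step turns any estimator that succeeds with probability $0.01$ from $n$ samples into a list of polynomial size that succeeds with probability $0.99$ from $1.01n$ samples. For multiple hypothesis testing with bounded likelihood ratios we obtain an exact criterion: the strong converse holds if and only if the two-point lower bound is of smaller order than the sample complexity. We apply the results to density estimation, classification and compressed sensing, and show that the general statement is false under adaptive sampling.
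\end{abstract}

\section{Introduction} \label{sec:intro}

How does the chance of solving an inference problem grow with the amount of data? In channel coding it jumps from nearly $0$ to nearly $1$ at capacity, and the lower half of this statement is called the strong converse. The usual lower bounds of statistics are weak converses: they only keep the probability of success away from $1$.

Venkataramanan and Johnson \cite{VJ} showed that strong converses also occur in high-dimensional estimation. Adapting the method of \cite{PPV}, they proved one for each of three problems. Their bounds pass through a packing set, which in general loses a constant factor. This leaves a range of sample sizes, between the converse and the true requirement, in which an estimator might succeed with probability $0.1$ but not $0.9$. The range cannot usually be closed by matching upper and lower bounds, because exact minimax constants are rarely available. In this paper we close it for a general class of problems, without computing the constant.

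We use the following set-up. The samples $Y_1,Y_2,\ldots$ take values in $\YY$ and are IID from $P_\theta$, where $\theta$ lies in an arbitrary class $\FF$. An estimator $\whth$, which may be randomized, returns an action $a$ and incurs a loss $d(\theta,a)\geq0$. The loss need not be a distance. The sample complexity at accuracy $r$ and success probability $p$ is
\[
n^*(r,p):=\min\Big\{n:\ \inf_{\theta\in\FF}\pr_\theta\big(d(\theta,\whth)\leq r\big)\geq p \text{ for some } \whth=\whth(Y_1,\ldots,Y_n)\Big\}.
\]
A weak converse is a lower bound on $n^*(r,1-\eta)$ for some $\eta>0$. A strong converse is a lower bound on $n^*(r,p)$ for every $p>0$. Our main result compares the two quantities directly. Writing $n=n^*(r,p)$, it states that
\begin{equation} \label{eq:intro}
n^*(r+2\Delta,1-\eta)\ \leq\ n+C\big(\sqrt{nT}+T\big),\qquad T=N\Lambda\log\frac{4}{p\eta}.
\end{equation}
Here $C$ is an absolute constant, $N$ is the number of samples needed to pick the better of \emph{two} given actions with tolerance $\Delta$, and $\Lambda=O(\log n)$ when the class has bounded R\'enyi radius.

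In high-dimensional problems $N$ is typically smaller than $n$ by a factor comparable to the effective dimension, even when $\Delta$ is a small fraction of $r$. The right side of \eqref{eq:intro} is then $(1+o(1))n$. So every weak converse, however it was proved, is a strong converse with the same constant. Read in the other direction, \eqref{eq:intro} says that high confidence costs nothing to first order.

Section \ref{sec:main} proves \eqref{eq:intro} by way of a list estimation theorem, and Section \ref{sec:related} reviews earlier work. Section \ref{sec:testing} characterizes the testing problems with bounded likelihood ratios that have a strong converse. Sections \ref{sec:density}--\ref{sec:cs} return to the three areas studied in \cite{VJ}: density estimation, classification and compressed sensing. Logarithms are natural, and $C,c$ denote positive constants that are absolute unless we say otherwise.

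\section{A strong converse for general decision problems} \label{sec:main}

As in \cite{VJ}, we compare the model with a reference distribution $Q$ through the R\'enyi divergence
\[
D_{1+\lambda}(P\|Q)=\frac1\lambda\log\int\Big(\frac{dP}{dQ}\Big)^{1+\lambda}dQ .
\]
Here $P$ and $Q$ are laws of a single sample. Fix $Q$, an order $\lambda\in(0,1]$ and a radius $R\geq0$. For $n\geq1$, $p\in(0,1]$ and $\eta\in(0,1)$, set
\begin{equation} \label{eq:params}
\Lambda:=\frac1\lambda\log\big(e+n(e^{\lambda R}-1)\big)\leq R+\frac{\log(e+n)}{\lambda},
\qquad t:=\log\frac{4}{p\eta}.
\end{equation}

Let $\whth$ be an estimator that uses $n$ samples. Suppose that we have $m$ samples, where $n<m\leq2n$, and write
\[
\delta=\frac{m-n}{n},\qquad \rho=\frac nm,\qquad \xi=e^{-\lambda\Lambda}.
\]
A \emph{run} of $\whth$ is the following randomized procedure. Independently for each $i\leq m$, keep $Y_i$ with probability $\rho(1-\xi)$, replace it by a fresh draw from $Q$ with probability $\rho\xi$, and erase it with probability $1-\rho$. Then apply $\whth$ to the first $n$ unerased symbols. If there are fewer than $n$, return an arbitrary action.

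\begin{thm} \label{thm:list}
Let $\mathcal L$ be the list of outputs of
\[
L=\big\lceil\exp(53\,\Lambda t/\delta)\big\rceil
\]
runs, made independently on the same data $Y_1,\ldots,Y_m$. For every sampling distribution $P$ with $D_{1+\lambda}(P\|Q)\leq R$, and every measurable set $G$ of actions,
\[
\pr\big(\whth(Y_1,\ldots,Y_n)\in G\big)\geq p\quad\Longrightarrow\quad \pr(\mathcal L\cap G\neq\emptyset)\geq1-\eta .
\]
\end{thm}

The main ingredient is a transportation inequality, whose proof is in Appendix \ref{app:transport}. Let $*$ be an erasure symbol and let $P_\rho=\rho P+(1-\rho)\delta_*$. Let $E_\rho$ be the channel that keeps each coordinate of a string independently with probability $\rho$ and otherwise writes $*$. For an input law $\nu$, the joint law of input and output is $\nu\otimes E_\rho$. Boldface letters in this section are strings of length $m$, and $d_H$ is Hamming distance. We write $\vc x\preceq\vc y$ if $\vc x$ can be obtained from $\vc y$ by erasing coordinates.

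\begin{lemma} \label{lem:transport}
Let $\rho\in[1/2,1)$, and let $\nu,\nu'$ be laws with finite Kullback--Leibler divergence from $P^m$ and $P_\rho^m$ respectively. There are jointly distributed $\vc Y\sim\nu$, $\vc Z\sim\nu'$ and $\vc X$ such that $\vc X\preceq\vc Y$, $\vc X\preceq\vc Z$ and
\begin{equation} \label{eq:transport}
D(P_{\vc Y\vc X}\|\nu\otimes E_\rho)+\ep\, d_H(\vc X,\vc Z)\leq\frac{12}{1-\rho}\Big(D(\nu\|P^m)+D(\nu'\|P_\rho^m)\Big).
\end{equation}
\end{lemma}

Think of $\vc Y$ as an unlucky data set and $\vc Z$ as a slightly smaller lucky one. The lemma turns the first into the second by nearly random erasures followed by a few insertions, at a cost that does not depend on $m$. For $\rho=n/m$ the constant in \eqref{eq:transport} is at most $24/\delta$.

We also use the Donsker--Varadhan inequality. If $\phi$ is bounded away from $0$ and $\infty$, then for probability measures $\alpha,\beta$,
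\begin{equation} \label{eq:DV}
\int\phi\,d\beta=1\quad\Longrightarrow\quad\int\log\phi\,d\alpha\leq D(\alpha\|\beta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Let $f(\vc z)$ be the probability that $\whth$, applied to the first $n$ unerased symbols of $\vc z$, lies in $G$. Put $f(\vc z)=0$ if there are fewer than $n$ such symbols. A binomial variable whose mean is an integer has that integer as its median \cite{JS}, so
\[
\bar f:=\int f\,dP_\rho^m\geq p/2 .
\]
Let $g_Q(\vc y)$ be the expected value of $f$ on the string that a run produces from the data $\vc y$. Define $g(\vc y)$ in the same way, but with the replacements drawn from $P$ in place of $Q$.

We first show that for every law $\nu$ with $\tau:=\log(2/p)+D(\nu\|P^m)<\infty$,
\begin{equation} \label{eq:gbound}
\int\log\frac1g\,d\nu\leq\frac{25\,\lambda\Lambda\tau}{\delta}.
\end{equation}
We may assume that $f$ is bounded away from zero, by replacing it with $\max(f,\varepsilon)$ and using monotone convergence as $\varepsilon\downarrow0$. Let $\nu'$ have density $f/\bar f$ with respect to $P_\rho^m$, and take $(\vc Y,\vc X,\vc Z)$ from Lemma \ref{lem:transport}. Then
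\begin{equation} \label{eq:nuprime}
D(\nu'\|P_\rho^m)=\ep\log f(\vc Z)-\log\bar f\leq\log(2/p).
\end{equation}

Let $\vc W$ be obtained by passing $\vc X$ through $E_{1-\xi}$. By data processing,
\begin{equation} \label{eq:side1}
D(P_{\vc Y\vc W}\|\nu\otimes E_{\rho(1-\xi)})\leq D(P_{\vc Y\vc X}\|\nu\otimes E_\rho).
\end{equation}
Given $(\vc X,\vc Z)$, the string $\vc W$ has the law of the output of $E_{1-\xi}$ on input $\vc Z$, conditioned on erasure of the coordinates where $\vc X$ and $\vc Z$ differ. That event has probability $\xi^{d_H(\vc X,\vc Z)}$. Since $\log(1/\xi)=\lambda\Lambda$, the chain rule and convexity give
\begin{equation} \label{eq:side2}
D(P_{\vc Z\vc W}\|P_\rho^m\otimes E_{1-\xi})\leq D(\nu'\|P_\rho^m)+\lambda\Lambda\,\ep\, d_H(\vc X,\vc Z).
\end{equation}

Define $F(\vc w)$ to be the expected value of $f$ after each erased coordinate of $\vc w$ is filled by a draw from $P$, independently with probability $\rho\xi/(1-\rho+\rho\xi)$. This function has two descriptions. First, under $P_\rho^m\otimes E_{1-\xi}$ it is the conditional expectation of $f(\text{input})$ given that the output is $\vc w$. So $f(\vc z)/F(\vc w)$ has mean one under that law. Second, its average over the output of $E_{\rho(1-\xi)}$ on input $\vc y$ is $g(\vc y)$. So $F(\vc w)/g(\vc y)$ has mean one under $\nu\otimes E_{\rho(1-\xi)}$.

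Apply \eqref{eq:DV} to these two ratios and add the results. By \eqref{eq:side1} and \eqref{eq:side2},
\[
\ep\log\frac{f(\vc Z)}{g(\vc Y)}\leq D(\nu'\|P_\rho^m)+\lambda\Lambda\,\ep\, d_H(\vc X,\vc Z)+D(P_{\vc Y\vc X}\|\nu\otimes E_\rho).
\]
As $\lambda\Lambda\geq1$, the last two terms add up to at most $24\lambda\Lambda\tau/\delta$ by Lemma \ref{lem:transport}. Substituting the identity in \eqref{eq:nuprime} proves \eqref{eq:gbound}.

Next we pass from $P$ to $Q$. Let $\Phi$ be the product of $dP/dQ$ over the symbols that a run draws from $Q$. Then $g(\vc y)=\ep[f\Phi]$, and
\[
\ep\,\Phi^{1+\lambda}\leq\big(1+\rho\xi(e^{\lambda R}-1)\big)^m\leq\exp\big(n\xi(e^{\lambda R}-1)\big)\leq e .
\]
Since $f\leq1$, H\"older's inequality gives $g^{1+\lambda}\leq e\,g_Q^{\lambda}$. Hence $\log(1/g_Q)\leq(2\log(1/g)+1)/\lambda$. Using $1/\lambda\leq\Lambda$ and $\tau\geq\log2$, we deduce from \eqref{eq:gbound} that
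\begin{equation} \label{eq:gQbound}
\int\log\frac{1}{g_Q}\,d\nu\leq\frac{52\,\Lambda}{\delta}\Big(\log\frac2p+D(\nu\|P^m)\Big).
\end{equation}

Finally, let $B=\{\vc y:\log(1/g_Q(\vc y))>52\Lambda t/\delta\}$. If $P^m(B)\geq\eta/2$, then $\nu=P^m(\cdot\,|B)$ contradicts \eqref{eq:gQbound}. So $P^m(B)<\eta/2$. For data outside $B$, all $L$ runs miss $G$ with probability at most $\exp(-Lg_Q)\leq\exp(-e^{t})\leq\eta/2$.
\end{proof}

To return a single action we must choose from the list, which only requires binary tests.

\begin{defi} \label{def:N}
The comparison cost $N(r,\Delta)$ is the least $N\geq1$ with the following property. For any two actions $a,b$ there is a test on $N$ samples, depending measurably on $(a,b)$, that selects the action of smaller loss with probability at least $3/4$ under every $\theta\in\FF$ satisfying
\begin{equation} \label{eq:relevant}
\min\{d(\theta,a),d(\theta,b)\}\leq r+\Delta\quad\text{and}\quad|d(\theta,a)-d(\theta,b)|>\Delta .
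\end{equation}
\end{defi}

\begin{thm} \label{thm:main}
Suppose that $D_{1+\lambda}(P_\theta\|Q)\leq R$ for all $\theta\in\FF$, and let $N=N(r,\Delta)<\infty$. If $n\geq\max\{1,n^*(r,p)\}$, then
\begin{equation} \label{eq:main}
n^*(r+2\Delta,1-\eta)\leq n+C\big(\sqrt{nT}+T\big),\qquad T=N\Lambda t .
\end{equation}
Consequently, if a weak converse $n^*(r+2\Delta,1-\eta)\geq n_1$ holds and $1\leq n\leq(1-s)n_1$ for some $s\in(0,1)$, then every estimator based on $n$ samples satisfies
\begin{equation} \label{eq:strong}
\inf_{\theta\in\FF}\pr_\theta\big(d(\theta,\whth)\leq r\big)\leq\frac4\eta\exp\Big(-\frac{c\,s^2n_1}{N\Lambda}\Big).
\end{equation}
\end{thm}

\begin{proof}
Take $m=n+\min\{n,\lceil\sqrt{nT}\rceil\}$, so that $T/\delta\leq T+\sqrt{nT}$. Apply Theorem \ref{thm:list} with $\eta/2$ in place of $\eta$. We obtain a list with $\log L\leq C\Lambda t/\delta$ which, with probability at least $1-\eta/2$, has an entry $a^*$ of loss at most $r$.

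Let $k$ be the least odd integer exceeding $8\log(L^2/\eta)$, and draw $k$ fresh batches of $N$ samples. For each pair of entries, apply the test of Definition \ref{def:N} to every batch and declare a winner by majority. By Hoeffding's inequality, a pair satisfying \eqref{eq:relevant} is decided wrongly with probability at most $e^{-k/8}$. So all such pairs are decided correctly with probability at least $1-\eta/2$.

Return an entry $a$ with the most wins. There is an entry $b$ such that $a$ beats or equals $b$, and $b$ beats or equals $a^*$. Otherwise $a^*$ would beat $a$ and everything that $a$ beats, and would have more wins. On the two events above, $d(\theta,b)\leq r+\Delta$, and therefore $d(\theta,a)\leq r+2\Delta$. We have used $m+kN\leq m+CT/\delta$ samples, which proves \eqref{eq:main}.

For \eqref{eq:strong}, let $p$ be its left side, which we may assume is positive. By \eqref{eq:main}, $sn_1\leq C(\sqrt{n_1T}+T)$. Hence $T\geq cs^2n_1$, and solving for $p$ gives the claim.
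\end{proof}

\begin{rem} \label{rem:cheb}
Suppose that for each pair $a,b$ there is a statistic $\psi(Y_1)$ such that, under \eqref{eq:relevant}, its mean has the sign of $d(\theta,b)-d(\theta,a)$ and $\mathrm{Var}\,\psi\leq V(\ep\psi)^2$. Then $N\leq4V+1$ by Chebyshev's inequality. We will use this with $\Delta=\gamma r$, where $\gamma\in(0,1]$. If $\ell$ is the larger of the two losses, then \eqref{eq:relevant} implies
\begin{equation} \label{eq:gap}
|d(\theta,a)-d(\theta,b)|\geq\max\{\gamma r,\ell-2r\}\geq\tfrac{\gamma}{4}\max\{\ell,r\}.
\end{equation}
\end{rem}

\begin{rem}
Appendix \ref{app:optimal} shows that the order $\log L=O(\Lambda t/\delta)$ in Theorem \ref{thm:list} is optimal in all three parameters at once. In particular, the theorem is false without some restriction on $P$. A dependence on $N$ in Theorem \ref{thm:main} is also necessary: between two hypotheses, a coin toss succeeds with probability $1/2$ and uses no data.
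\end{rem}

\begin{rem}
The proofs use $\whth$ as a black box. For fixed $p,\eta,\delta,\lambda,R$ they call it $n^{O(1)}$ times, and use $(1+\delta)n+O(N\log n)$ samples. Hence the same amplification holds among polynomial-time estimators, if sampling from $Q$ and comparing two actions can be done efficiently.
\end{rem}

\subsection{Related work} \label{sec:related}

The binary hypothesis testing approach of \cite{PPV,VJ} has been developed further in \cite{Esposito}. Other general lower bounds on quantiles of the loss appear in \cite{MVS} and, for interactive problems, in \cite{CFHQRX}. These methods give a bound once a hard family has been chosen, and its sharpness must be checked in each problem. For particular models of sparse recovery, matching thresholds are known; see for example \cite{SC,RXZ}. Theorem \ref{thm:main} complements such results. It does not locate the threshold, but shows that the threshold is sharp.

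The idea of trading a small success probability for a list comes from the blowing-up method of Ahlswede, G\'acs and K\"orner \cite{AGK}. Liu, van Handel and Verd\'u \cite{LHV} sharpened that method using reverse hypercontractivity \cite{Borell,MOS}. The loss in these arguments, which corresponds to our $\log L$, is of order at least $\sqrt n$. That is too large for the proof of Theorem \ref{thm:main}: in the main example of Section \ref{sec:density}, one comparison already costs order $n^{4/5}$ samples. We use the spare $\delta n$ samples to reduce $\sqrt n$ to $\log n$. For additive Gaussian noise, an analogue of Theorem \ref{thm:list} follows directly from Borell's inequality \cite{Borell}, because the statistician can add fresh noise. The difficulty here is that fresh samples from the unknown $P_\theta$ cannot be generated.

The closest precedent for Lemma \ref{lem:transport} is Talagrand's dimension-free bound on one-sided Hamming distance under two different biased measures on the discrete cube \cite[Section 2.3]{Talagrand}. The divergence term in \eqref{eq:transport} adds that random erasure finds a suitable subsample. We need this because the success event of an estimator is not monotone in the data. The lemma is tensorized by Marton's coupling argument \cite{Marton}.

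Proving that a threshold is sharp without finding it follows the spirit of Friedgut's theorem on monotone graph properties \cite{Friedgut}. Tillich and Z\'emor \cite{TZ1,TZ2} proved sharp thresholds in the noise level for decoding codes of large minimum distance over binary and Gaussian channels. Theorem \ref{thm:testing} below is a counterpart for the number of samples.

In learning theory, confidence is classically boosted by running an estimator on disjoint batches and then validating \cite{HKLW}. This multiplies the sample size by about $p^{-1}\log(1/\eta)$. Our validation step is of the same standard kind, while our runs share their data, as in bagging \cite{Breiman}.

\section{Application to multiple hypothesis testing} \label{sec:testing}

Let $P_1,\ldots,P_M$ be distinct distributions, with $M\geq2$. Write $n^*(p)$ for the number of samples needed to identify each of them with probability at least $p$, and set
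\[
h^2=\min_{j\neq l}\int\big(\sqrt{dP_j}-\sqrt{dP_l}\big)^2 .
\]
Distinguishing the closest pair takes order $1/h^2$ samples. This is both the two-point lower bound and the comparison cost, so Theorem \ref{thm:main} gives a strong converse when $h^2n^*\gg\Lambda$. For bounded likelihood ratios we can remove $\Lambda$, and the condition becomes exact.

\begin{thm} \label{thm:testing}
Suppose that $dP_j/dP_l\leq\Gamma$ for all $j,l$. If $n\geq\max\{1,n^*(p)\}$, then
\begin{equation} \label{eq:testing}
n^*(1-\eta)\leq n+C\big(\sqrt{nT}+T\big),\qquad T=\frac{t\log(e\Gamma)}{h^2}.
\end{equation}
For any sequence of such problems with $\Gamma$ fixed, the following are equivalent:
\begin{enumerate}
\item $n^*(\eta)/n^*(1-\eta)\to1$ for every $\eta\in(0,1/4]$;
\item $h^2\,n^*(3/4)\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $m$ as in the proof of Theorem \ref{thm:main}, and put $t'=\log(8/(p\eta))\leq2t$. By the minimax theorem, it suffices to achieve average error at most $\eta$ under each prior $\pi$. For $\pi_j>0$, let
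\[
S_j(\vc z)=\sum_l\frac{\pi_l}{\pi_j}\prod_{i:\,z_i\neq*}\frac{dP_l}{dP_j}(z_i),
\]
which is the reciprocal of the posterior probability of $j$ given $\vc z$.

Take a test on $n$ samples that is correct with probability at least $p$ under every hypothesis. Let $f_j$ be the function $f$ from the proof of Theorem \ref{thm:list} for $G=\{j\}$, and let $\nu_j'$ be the law proportional to $f_j\,dP_{j,\rho}^m$. Then $D(\nu_j'\|P_{j,\rho}^m)\leq\log(2/p)$. The measure $\pi_jS_j\,dP_{j,\rho}^m$ is the mixture $\sum_l\pi_l\,dP_{l,\rho}^m$, and $\sum_jf_j\leq1$. Therefore
\[
\sum_j\pi_j\int S_j\,d\nu_j'\leq\frac2p .
\]
By the inequalities of Markov and Jensen, $\int\log S_j\,d\nu_j'\leq t'$ for all $j$ outside a set of prior mass at most $\eta/4$.

Fix such a $j$. Let $K=26t'\log(e\Gamma)/\delta$ and $B=\{\vc y:\log S_j(\vc y)>K\}$. Suppose that $P_j^m(B)\geq\eta/4$, and apply Lemma \ref{lem:transport} to $\nu=P_j^m(\cdot\,|B)$ and $\nu_j'$. Their divergences add up to at most $t'$. Every likelihood ratio is at least $1/\Gamma$, so
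\[
\log S_j(\vc X)\leq\log S_j(\vc Z)+d_H(\vc X,\vc Z)\log\Gamma .
\]
Under $P_j^m\otimes E_\rho$, the erased samples are IID from $P_j$ given the output. Hence $S_j(\vc y)/S_j(\vc x)$ has mean one under that law, and \eqref{eq:DV} gives
\[
\ep\log S_j(\vc Y)\leq\ep\log S_j(\vc X)+D(\nu\|P_j^m)+D(P_{\vc Y\vc X}\|\nu\otimes E_\rho)\leq2t'+\frac{24t'\log(e\Gamma)}{\delta}\leq K .
\]
This contradicts $\vc Y\in B$, so $P_j^m(B)<\eta/4$.

Thus, after $m$ samples, the true hypothesis has posterior probability at least $e^{-K}$, except with probability $\eta/2$. At most $e^K$ hypotheses have this property. Maximum likelihood among them, on $k$ fresh samples, errs with probability at most $e^K(1-h^2/2)^k$ by the Bhattacharyya bound. This is at most $\eta/2$ for $k=\lceil2(K+t')/h^2\rceil\leq CT/\delta$, which proves \eqref{eq:testing}.

If condition 2 holds and $p=\eta\leq1/4$, then $n^*(1-\eta)\to\infty$ and $T=o(n^*(1-\eta))$. So \eqref{eq:testing} gives condition 1.

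Conversely, suppose that $h^2n^*(3/4)\leq A$ along a subsequence. The closest pair satisfies $D(P_j\|P_l)\leq\chi^2(P_j\|P_l)\leq4\Gamma h^2$. Any test between this pair on $n$ samples has maximal error at least $\frac14\exp(-nD(P_j\|P_l))$ \cite[Theorem 2.2]{Tsybakov}. For $\eta<\frac14e^{-8\Gamma A}$ it follows that $n^*(1-\eta)>2n^*(3/4)\geq2n^*(\eta)$, so condition 1 fails.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:list} also yields a form of Fano's inequality in which $M$ does not appear. Suppose that $D_{1+\lambda}(P_j\|Q)\leq R$ for all $j$, and that $n\geq n^*(p)$. The functions $g_Q$ for $G=\{1\},\ldots,\{M\}$ add up to at most one. Taking $\nu=P_j^m$ in \eqref{eq:gQbound} therefore gives, for every prior,
\[
H(\theta\,|\,Y_1,\ldots,Y_m)\leq\frac{52\,\Lambda}{\delta}\log\frac2p .
\]
Fano's inequality gives $H(\theta\,|\,Y_1,\ldots,Y_n)\leq\log2+(1-p)\log M$.
\end{rem}

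\section{Application to density estimation} \label{sec:density}

Let $\FF$ be any convex, equicontinuous class of densities on $[0,1]$ with values in $[c_0,c_1]$, where $c_0>0$. The loss is $d(\theta,a)=\int(\sqrt\theta-\sqrt a)^2$, and an estimate may be any nonnegative function. Clipping can only reduce the loss, so we take estimates with values in $[c_0,c_1]$. The minimax risk is
\[
\MM_n=\inf_{\whth}\sup_{\theta\in\FF}\ep_\theta\,d(\theta,\whth).
\]
Histograms are uniformly consistent over $\FF$, so $\MM_n\to0$. The next lemma is proved in Appendix \ref{app:density}.

\begin{lemma} \label{lem:density}
For each $\gamma\in(0,1]$ and all sufficiently small $r$, we have $N(r,\gamma r)\leq C/(\gamma^2r)$, where $C$ depends only on $c_0$ and $c_1$.
\end{lemma}

Convexity allows us to remove the extra samples in Theorem \ref{thm:main} altogether. The strong converse then holds at the minimax risk itself.

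\begin{prop} \label{prop:density}
Suppose that $n\MM_n/\log^2n\to\infty$, and fix $\epsilon\in(0,1)$. There is $c=c(\epsilon,\FF)>0$ such that the following hold for large $n$, with $p_n=\exp(-c\,n\MM_n/\log n)$. Every estimator based on $n$ samples satisfies
\begin{equation} \label{eq:denslower}
\sup_{\theta\in\FF}\pr_\theta\big(d(\theta,\whth)>(1-\epsilon)\MM_n\big)\geq1-p_n,
\end{equation}
and some estimator based on $n$ samples satisfies
\begin{equation} \label{eq:densupper}
\sup_{\theta\in\FF}\pr_\theta\big(d(\theta,\whth)>(1+\epsilon)\MM_n\big)\leq2p_n .
\end{equation}
\end{prop}

\begin{proof}
We show that for $r\in[(1-\epsilon)\MM_n,2\MM_n]$ and large $n$,
\begin{equation} \label{eq:samen}
n^*(r,p_n)\leq n\quad\Longrightarrow\quad n^*\big((1+\epsilon/4)r,\,1-2p_n\big)\leq n .
\end{equation}
Fix a small $s\in(0,1/2)$. Apply Theorem \ref{thm:main} with $Q$ uniform, $\lambda=1$, $R=\log c_1$, $\Delta=sr$ and $p=\eta=p_n$. By Lemma \ref{lem:density}, $T\leq C'cn$ for large $n$, where $C'$ depends only on $s,\epsilon,c_0,c_1$. If $c$ is small enough, we obtain an estimator on $n'=\lfloor(1+s)n\rfloor$ samples whose loss exceeds $(1+2s)r$ with probability at most $p_n$.

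Fix $\theta_*\in\FF$ and let $\theta^s=(1-s)\theta+s\theta_*\in\FF$. From $n$ samples of $\theta$ we can simulate $n'$ samples of $\theta^s$, unless a $\mathrm{Bin}(n',1-s)$ variable exceeds $n$. By Hoeffding's inequality this has probability at most $e^{-s^4n}\leq p_n$. Given the resulting estimate $a$ of $\theta^s$, return $(a-s\theta_*)/(1-s)$, clipped to $[c_0,c_1]$.

This pointwise map sends $\theta^s$ to $\theta$. On the square-root scale, its Lipschitz constant is at most $(1+sc_1/c_0)^{1/2}/(1-s)$. So, except with probability $2p_n$, the loss is at most $(1+sc_1/c_0)(1-s)^{-2}(1+2s)r$. For small $s$ this proves \eqref{eq:samen}.

If \eqref{eq:denslower} failed, then \eqref{eq:samen} with $r=(1-\epsilon)\MM_n$ would give an estimator with risk at most $(1-\epsilon/2)\MM_n+2c_1p_n$. This is less than $\MM_n$, because our assumption gives $\MM_n\geq1/n$ and $p_n=o(1/n)$. Hence \eqref{eq:denslower} holds.

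For \eqref{eq:densupper}, take an estimator with risk at most $(1+\epsilon/4)\MM_n$. By Markov's inequality its loss is at most $r=(1+\epsilon/2)\MM_n$ with probability at least $\epsilon/6\geq p_n$. Now apply \eqref{eq:samen}.
\end{proof}

\begin{rem}
The class treated in \cite{Yu,VJ} consists of all densities with $c_0\leq\theta\leq c_1$ and $|\theta''|\leq c_2$, where $c_0<1<c_1$. For it, $\MM_n$ is of order $n^{-4/5}$. In \cite{VJ} the success probability is shown to be $\exp(-\Omega(n^{1/5}))$ at a multiple of $n^{-4/5}$ determined by a packing set. Our exponent is smaller by a factor $\log n$, but it holds at $(1-\epsilon)\MM_n$. By \eqref{eq:densupper}, no strong converse holds at a larger multiple of $\MM_n$ than one.
\end{rem}

\section{Application to learning a classifier} \label{sec:class}

Let $Y=(U,V)$, where the feature $U$ has a known distribution $P_U$ and $V$ is a binary label. Let $\FF$ be any class of conditional laws of $V$ given $U$. An action is a set $a$ of features that receive label $1$, and its loss is the excess risk over the Bayes classifier $G_\theta^*$. We assume the margin condition
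\begin{equation} \label{eq:margin}
P_U(a\,\triangle\,G_\theta^*)\leq K\,d(\theta,a)^{1/\kappa}
\end{equation}
for all $a$ and $\theta$, where $K\geq1$ and $\kappa\in[1,\infty]$. The case $\kappa=\infty$ is no restriction.

\begin{prop} \label{prop:class}
Let $r,\gamma,s,\eta\in(0,1)$, and suppose that $n_1=n^*((1+2\gamma)r,1-\eta)$ is finite. Every classifier learnt from $1\leq n\leq(1-s)n_1$ IID samples satisfies
\[
\inf_{\theta\in\FF}\pr_\theta\big(d(\theta,\whth)\leq r\big)\leq\frac4\eta\exp\Big(-\frac{c\,s^2\gamma^2\,n_1\,r^{2-1/\kappa}}{K\log(e+n_1)}\Big).
\]
\end{prop}

\begin{proof}
Let $Q$ draw $U$ from $P_U$ and $V$ by a fair coin. Then $D_2(P_\theta\|Q)\leq\log2$, so $\Lambda=\log(e+n)$.

Let $\psi(Y)$ be the indicator that $b$ misclassifies $Y$ minus the indicator that $a$ does. Its mean is $d(\theta,b)-d(\theta,a)$. By \eqref{eq:margin} its variance is at most $P_U(a\,\triangle\,b)\leq2K\ell^{1/\kappa}$, where $\ell$ is the larger loss. Remark \ref{rem:cheb} gives $N(r,\gamma r)\leq CK\gamma^{-2}r^{1/\kappa-2}$, and the result follows from \eqref{eq:strong}.
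\end{proof}

\begin{rem}
Consider the boundary fragment classes of Castro and Nowak \cite{CN}, with uniform features in dimension $D\geq2$ and smoothness $\alpha$. They satisfy \eqref{eq:margin}. With $\beta=(D-1)/\alpha$, their passive minimax risk is at least of order $n^{-\kappa/(2\kappa-1+\beta)}$ \cite[Theorem 4]{CN}. Taking $\eta=r$, it follows that $n_1$ is at least of order $r^{-(2\kappa-1+\beta)/\kappa}$. The bound of Proposition \ref{prop:class} is then $\exp(-\Omega(r^{-\beta/\kappa}/\log(1/r)))$ as $r\to0$.
\end{rem}

The classification result in \cite{VJ} concerns active learning. Feedback preserves the strong converse for discrete memoryless channels, so one might expect Theorem \ref{thm:main} to extend to adaptive sampling. The following example, constructed in Appendix \ref{app:active}, shows that it does not.

\begin{prop} \label{prop:active}
For each $k$ there is a testing problem in which the learner chooses one of two sources for each sample, with the following properties. All sample distributions have $D_2(\cdot\|Q)\leq\log2$ for a common $Q$. Any two hypotheses can be distinguished with error at most $1/4$ from two samples. Success probability $3/8$ is achievable with $k+2$ samples, but no strategy with at most $3k/2$ samples has worst-case success probability above $1/2+o(1)$ as $k\to\infty$.
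\end{prop}

A strong converse at the exact threshold for the active problem of \cite{CN} would therefore have to use more of its structure. We do not prove one here.

\section{Application to compressed sensing} \label{sec:cs}

Let $\FF$ be any subset of the unit ball of $\mathbb R^D$. A sample is a pair $(A_i,y_i)$ with
\[
y_i=\langle A_i,x\rangle+w_i,\qquad w_i\sim\mathcal N(0,\sigma^2),
\]
where $x\in\FF$ and the rows $A_i$ of the measurement matrix are IID and independent of the noise. We assume only that $\ep\langle A_i,v\rangle^2=\norm v^2$ and $\ep\langle A_i,v\rangle^4\leq K\norm v^4$ for all $v$. The loss is $\norm{\widehat x-x}^2$, and probabilities are over both the matrix and the noise.

\begin{prop} \label{prop:cs}
Let $r>0$ and $\gamma,s\in(0,1)$, and let $n_1=n^*((1+2\gamma)r,3/4)$. Every estimator based on $1\leq n\leq(1-s)n_1$ measurements satisfies
\[
\inf_{x\in\FF}\pr_x\big(\norm{\widehat x-x}^2\leq r\big)\leq16\exp\Big(-\frac{c\,s^2\gamma^2\,n_1}{(K+\sigma^2/r)\log(e+n_1+1/\sigma)}\Big).
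\]
\end{prop}

\begin{proof}
Let $Q$ draw the row from its true distribution and the response independently from the Cauchy distribution of scale $\omega=\sqrt{1+\sigma^2}$. Integrating the square of the normal density gives
\[
e^{D_2(P_x\|Q)}=\frac{\sqrt\pi\,\omega}{2\sigma}\Big(1+\frac{\norm x^2+\sigma^2/2}{\omega^2}\Big)\leq2\sqrt{1+\sigma^{-2}} .
\]
Hence we may take $\Lambda\leq C\log(e+n+1/\sigma)$.

For actions $a,b$, let $\psi=(y_1-\langle A_1,b\rangle)^2-(y_1-\langle A_1,a\rangle)^2$. With $u=\langle A_1,x-b\rangle$ and $v=\langle A_1,x-a\rangle$, we have $\psi=u^2-v^2+2w_1(u-v)$. Its mean is the difference of the losses. Its second moment is at most $2K\ell^2+16\sigma^2\ell$, where $\ell$ is the larger loss. Remark \ref{rem:cheb} gives $N(r,\gamma r)\leq C\gamma^{-2}(K+\sigma^2/r)$, and we apply \eqref{eq:strong}.
\end{proof}

\begin{rem}
Let $\FF$ be the set of $k$-sparse vectors in the unit ball, with $k<D/2$ even, and let $r\leq1/25$. By \cite[Lemma 2]{CD}, there are $(D/k)^{k/4}$ unit vectors in $\FF$ at pairwise squared distance at least $1/2$. Scaling them by $5\sqrt r$ and applying Fano's inequality gives
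\[
n_1\log(1+25r/\sigma^2)\geq\tfrac38\,k\log(D/k)-2\log2 .
\]
Suppose that $K,s,\gamma$ are fixed and that $\sigma$, $1/\sigma$ and $1/r$ are at most polynomial in $D$. The exponent in Proposition \ref{prop:cs} is then at least of order $k\log(D/k)/\log^2D$. Whenever this diverges, the number of measurements has a sharp threshold, for every row distribution as above. The packing set affects only the exponent, so its constants do not move the threshold.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:transport}} \label{app:transport}

We begin with a scalar inequality. Let $\mathrm{kl}(x\|\rho)$ be the divergence between Bernoulli laws with parameters $x$ and $\rho$. For all $x\geq0$,
\begin{equation} \label{eq:scalar}
\mathrm{kl}(\min\{x,1\}\|\rho)+(x-1)_+\leq\frac{(1+\sqrt\rho)^2}{\rho(1-\rho)}(\sqrt x-\sqrt\rho)^2\leq\frac{6}{1-\rho}(\sqrt x-\sqrt\rho)^2 .
\end{equation}
For $x\leq1$, the first inequality follows from $\mathrm{kl}(x\|\rho)\leq(x-\rho)^2/(\rho(1-\rho))$. For $x>1$, the left side is $\log(1/\rho)+x-1\leq(x-\rho)/\rho$, and
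\[
\frac{x-\rho}{(\sqrt x-\sqrt\rho)^2}=\frac{\sqrt x+\sqrt\rho}{\sqrt x-\sqrt\rho}\leq\frac{1+\sqrt\rho}{1-\sqrt\rho}=\frac{(1+\sqrt\rho)^2}{1-\rho}.
\]
The second inequality in \eqref{eq:scalar} holds because $\rho\geq1/2$.

Now let $m=1$. Let $u$ be the density of $\nu$ with respect to $P$, and let $v$ be the density of the restriction of $\nu'$ to $\YY$. Let $\mu$ be the measure with density $\min\{u,v\}$, and let $|\mu|$ be its mass. With probability $|\mu|$, draw a point from $\mu/|\mu|$ and set $X$, $Y$ and $Z$ equal to it. Otherwise set $X=*$, and draw $Y$ and $Z$ independently from the normalizations of $\nu-\mu$ and $\nu'-\mu$.

Then $Y\sim\nu$, $Z\sim\nu'$ and $\pr(X\neq Z)=\int(v-u)_+\,dP$. Given $Y$, we have $X=Y$ with probability $\min\{v/u,1\}$, and $X=*$ otherwise. Applying \eqref{eq:scalar} with $x=v/u$, the left side of \eqref{eq:transport} is
\begin{align*}
\int\Big(u\,\mathrm{kl}(\min\{v/u,1\}\|\rho)+(v-u)_+\Big)dP
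&\leq\frac{6}{1-\rho}\int(\sqrt v-\sqrt{\rho u})^2\,dP\\
&\leq\frac{12}{1-\rho}\int\Big((\sqrt u-1)^2+(\sqrt v-\sqrt\rho)^2\Big)dP .
\end{align*}
Where $u=0$ the first integrand is $v$, and the bound still holds. The two terms in the last integral are at most the squared Hellinger distances from $\nu$ to $P$ and from $\nu'$ to $P_\rho$. These are at most the corresponding Kullback--Leibler divergences, which proves the case $m=1$.

For general $m$, construct the triples $(Y_i,X_i,Z_i)$ in order. Given the first $i-1$ triples, apply the construction above to the conditional laws
\[
\nu_i=\nu(\cdot\,|\,Y_1,\ldots,Y_{i-1}),\qquad\nu_i'=\nu'(\cdot\,|\,Z_1,\ldots,Z_{i-1})
\]
of the $i$th coordinate. These are given by ratios of densities, so the construction is measurable. It yields $\vc Y\sim\nu$ and $\vc Z\sim\nu'$, with $\vc X\preceq\vc Y$ and $\vc X\preceq\vc Z$.

Let $\alpha_i$ be the law of $(Y_i,X_i)$ given all the earlier triples. Under $\nu\otimes E_\rho$, the law of the $i$th pair given the earlier pairs is $\nu_i\otimes E_\rho$. The chain rule, followed by convexity to average over $Z_1,\ldots,Z_{i-1}$, gives
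\[
D(P_{\vc Y\vc X}\|\nu\otimes E_\rho)\leq\sum_{i=1}^m\ep\,D(\alpha_i\|\nu_i\otimes E_\rho).
\]
Add $\sum_i\pr(X_i\neq Z_i)$ to both sides and use the case $m=1$. The left side of \eqref{eq:transport} is then at most
\[
\frac{12}{1-\rho}\sum_{i=1}^m\ep\big[D(\nu_i\|P)+D(\nu_i'\|P_\rho)\big].
\]
By the chain rule, this is the right side of \eqref{eq:transport}. \qed

\section{Optimality of the list size in Theorem \ref{thm:list}} \label{app:optimal}

Take a rational $\delta\leq1/4$, an integer $k\geq\delta^{-2}$, a prime $q\geq k$, and $n\geq2k$ with $\delta n$ an integer. The task is to identify $\theta\in\mathbb F_q^k$. With probability $k/n$ a sample is an equation $(u,\langle u,\theta\rangle)$, where $u$ is uniform on $\mathbb F_q^k$. Otherwise it is a fixed blank symbol. Let $Q$ be defined in the same way, but with a uniform right-hand side in each equation. For $\lambda=1$ we may take $e^R-1=k(q-1)/n$, so $\Lambda\leq2\log q$.

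Among $n$ samples there are at least $k$ equations with probability at least $1/2$. The first $k$ of them determine $\theta$ with probability at least $1/4$. So we may take $p=1/8$.

A binomial variable with mean $\mu$ and success parameter at most $1/2$ is at most $(1-\epsilon)\mu$ with probability at least $e^{-9\epsilon^2\mu}$, provided that $\epsilon\leq1/2$ and $\epsilon^2\mu\geq3$ \cite{KY}. Take $\mu=(1+\delta)k$ and $\epsilon=2\delta$. With probability at least $2\eta:=e^{-45\delta^2k}$, there are at most $(1-\delta)k$ equations among $m=(1+\delta)n$ samples.

On that event, under the uniform prior, the posterior is uniform on at least $q^{\delta k}$ points. So any list with failure probability at most $\eta$ has size $L\geq q^{\delta k}/2$. Since $t\leq50\delta^2k$, this gives $\log L\geq c\Lambda t/\delta$. \qed

\section{Proof of Lemma \ref{lem:density}} \label{app:density}

Constants here depend on $c_0$ and $c_1$. Fix $a,b$, and consider only those $\theta$ that satisfy \eqref{eq:relevant}. If there are none, any test will do. Each such $\theta$ is within $L_2$ distance $\sqrt{8c_1r}$ of the better action. We apply Remark \ref{rem:cheb} in two cases.

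First suppose that $\norm{a-b}_2^2\geq128c_1r$, and let
\[
\psi(y)=a(y)-b(y)-\tfrac12\big(\norm a_2^2-\norm b_2^2\big).
\]
If $a$ is the better action, then $\ep\psi=\frac12\norm{a-b}_2^2+\langle a-b,\theta-a\rangle\geq\frac14\norm{a-b}_2^2$. The case in which $b$ is better is symmetric. The variance is at most $c_1\norm{a-b}_2^2$, so we may take $V=C/r$.

Otherwise, all the densities under consideration are within $L_2$ distance $C\sqrt r$ of each other. Fix $\theta_0\in\FF$ within distance $C\sqrt r$ of all of them; it can be chosen measurably from a countable dense subset of $\FF$. By equicontinuity, $\norm{\theta-\theta_0}_\infty\to0$ uniformly as $r\to0$. Let
\[
\psi(y)=\frac{\sqrt{a(y)}-\sqrt{b(y)}}{\sqrt{\theta_0(y)}}+\int\sqrt{\theta_0}\,(\sqrt a-\sqrt b)+\int(b-a).
\]
The identity $\theta+\theta_0=2\sqrt{\theta\theta_0}+(\sqrt\theta-\sqrt{\theta_0})^2$ gives
\[
\ep\psi=d(\theta,b)-d(\theta,a)+\int\frac{(\sqrt\theta-\sqrt{\theta_0})^2}{\sqrt{\theta_0}}(\sqrt a-\sqrt b).
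\]
The last term has absolute value at most $C\norm{\theta-\theta_0}_\infty\norm{\theta-\theta_0}_2\norm{a-b}_2=o(r)$. So for small $r$ the mean has the correct sign, and its absolute value is at least $\gamma r/2$. The variance is at most $C\norm{a-b}_2^2\leq Cr$. Hence we may take $V=C/(\gamma^2r)$. \qed

\section{Proof of Proposition \ref{prop:active}} \label{app:active}

The hypotheses are the pairs $(j,w)\in\{1,2\}\times\mathbb F_2^k$. Both sources return pairs $(u,v)$ with $u$ uniform on $\mathbb F_2^k$. Source $j$ uses the label $v=\langle u,w\rangle$, and the other source uses a fair coin. The divergence bound holds with $Q$ uniform.

A sample from source $j$ satisfies $v=\langle u,w\rangle$ with probability $1$ under $(j,w)$, and with probability $1/2$ under every other hypothesis. So two samples distinguish any pair with error at most $1/4$.

Guess $j$ at random and take $k+2$ samples from that source. The vectors $u$ span $\mathbb F_2^k$ with probability at least $3/4$, so this strategy succeeds with probability at least $3/8$.

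For the converse, use the uniform prior, draw the samples of both sources in advance, and let $l=\lceil4k/5\rceil$. The first $l$ vectors from source $j$ are linearly independent except with probability $2^{l-k}$. When they are, their labels are independent fair bits. So the first $l$ samples of the two sources are independent of $j$, up to total variation distance $2^{l-k}$.

These samples and the learner's own randomness determine which source, if any, is the first to be sampled $l$ times. It is therefore source $j$ with probability at most $1/2+2^{l-k}$. Otherwise source $j$ is sampled fewer than $l$ times, since $2l>3k/2$. In that case the output depends on $w$ only through $l$ labels, so the probability that this case occurs and the output is correct is at most $2^{l-k}$. The success probability is thus at most $1/2+2^{l-k+1}$. \qed

\end{document}
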